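\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[unicode,bookmarks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\h}{\underline h}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dto}{\dashrightarrow}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
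\theoremstyle{plain}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}

\begin{document}

\title{Hodge-Du Bois numbers under flips and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 4$, we determine all linear combinations of Hodge-Du Bois numbers that are invariant under terminal flops, or monotone under terminal flips. In particular, both parts of a conjecture of Park and Popa on the number $\h^{n-2,n-1}$ fail in each of these dimensions. We also prove a Hodge index theorem for the singular locus. It computes this number on a $\Q$-factorial variety with rational singularities, and it gives a local obstruction to $\Q$-factoriality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the singular cohomology of a complex projective variety survives the small birational maps of the Minimal Model Program. In dimension $n\ge 4$ we give a complete answer for linear expressions in the \emph{Hodge-Du Bois numbers}
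$$\h^{p,q}(X):=\dim_\C \gr_F^pH^{p+q}(X,\C)=\dim_\C\HH^q(X,\DB_X^p),$$
and in particular for the Betti numbers $h^k(X)$. All flips and flops below have relative Picard number one, and relate projective varieties with $\Q$-factorial terminal singularities. A \emph{minimal model} is such a variety whose canonical divisor is nef.

\smallskip
\noindent
{\bf The conjecture of Park and Popa.}
Birational smooth minimal models have equal Hodge numbers, by a theorem of Kontsevich; see \cite{Batyrev98}. For singular threefolds, Koll\'ar \cite{Kollar89} showed that flips and flops preserve intersection cohomology, and that flops preserve the analytic singularities. Building on this, Park and Popa \cite[Theorem G]{PP25b} proved that a threefold flop preserves all $\h^{p,q}$, and that a threefold flip preserves all of them except for $\h^{1,2}$, which cannot decrease. See \cite{Konovalov} for an approach to threefold flops through derived categories.

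In dimension four, a flop found by Matsuki \cite{Matsuki95} changes $\h^{2,2}$. Park and Popa conjectured that the threefold behavior nevertheless persists near the top of the diamond: for $n\ge 4$, the number $\h^{n-2,n-1}$ should be preserved by flops, and should not decrease under flips \cite[Conjecture 8.4]{PP25b}. We show that neither statement holds.

\begin{intro-theorem}\label{thm:A}
Let $n\ge 4$.

\noindent
(i) There is a flop $X\dto X^+$ between $n$-dimensional minimal models of general type, with hypersurface singularities, such that
$$\h^{n-2,n-1}(X^+)=\h^{n-2,n-1}(X)-1.$$

\noindent
(ii) There is an $n$-dimensional flip $X\dto X^+$ satisfying the same equality.

\noindent
(iii) For every $k\ge 1$, there are birational $n$-dimensional minimal models $X$ and $X'$ with
$$h^{2n-3}(X)=\h^{n-2,n-1}(X)=k\quad\text{and}\quad h^{2n-3}(X')=0.$$
\end{intro-theorem}

The examples are explicit. They all come from the fourfolds
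$$w\,y_1y_2+x_0(y_1^3+y_2^3)+x_1(y_3^{a+2}+y_4^{a+2})=0,\qquad a=1,2,$$
in a $\P^2$-bundle over $\P^3$. These contain two rationally equivalent planes, and replacing the planes by a curve creates a class of weight $4$ in $H^5$. For $n=4$, the flop in (i) can also be realized between Calabi-Yau varieties, with $h^5=1$ and $h^5=0$ respectively.

\smallskip
\noindent
{\bf Invariant and monotone combinations.}
The main result says that no other choice of Hodge-Du Bois numbers repairs the conjecture. Set
$$R_n:=\{(p,q)\mid 1\le p\le n-2,\ 1\le q\le n-1\}\sm\{(1,1)\},\qquad M_n:=\bigoplus_{(p,q)\in R_n}\Z\cdot u^pv^q.$$
We write $\h(X):=\sum\h^{p,q}(X)u^pv^q$, and call $\h(X^+)-\h(X)$ the \emph{jump} of a map $X\dto X^+$. It follows quickly from \cite{PP25a,PP25b} that the jump of a flip or flop lies in $M_n$; see Lemma \ref{lem:outer}. There is no further linear equation, congruence or homogeneous linear inequality.

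\begin{intro-theorem}\label{thm:B}
Let $n\ge 4$. Every element of $M_n$ is a finite sum of jumps of flops between $n$-dimensional minimal models of general type. Every element of $M_n$ is also a finite sum of jumps of $n$-dimensional flips.
\end{intro-theorem}

The summands may come from different birational classes; we do not claim that each element is the jump of a single map. No inverse flips are used in the second statement. Both statements fail for $n=3$, where $M_3=\Z\cdot uv^2$, by the theorem of Park and Popa.

\begin{intro-corollary}\label{cor:C}
Let $n\ge 4$, and let $\lambda=\sum c_{p,q}\h^{p,q}$ have real coefficients. The following are equivalent:

\noindent
(i) $\lambda$ takes the same value on any two birational $n$-dimensional minimal models.

\noindent
(ii) $\lambda(X)\le\lambda(X^+)$ for every $n$-dimensional flip $X\dto X^+$.

\noindent
(iii) $c_{p,q}=0$ for all $(p,q)\in R_n$.

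The equivalence of (i) and (iii) holds for coefficients in any abelian group. In particular, the Betti number $h^k$ is a birational invariant of minimal models if and only if $k\le 2$ or $k\ge 2n-2$.
\end{intro-corollary}

Questions of this type were answered by Kotschick and Schreieder \cite{KS13} for Hodge numbers under birational maps of smooth varieties, and by Totaro \cite{Totaro00} for Chern numbers under classical flops.

\smallskip
\noindent
{\bf A Hodge index theorem for the singular locus.}
We next describe what does govern $\h^{n-2,n-1}$. Since $\h^{n-1,n-2}$ is preserved by flips and flops, the quantity to understand is
$$\tau(X):=\h^{n-2,n-1}(X)-\h^{n-1,n-2}(X).$$
Let $\sigma(X)$ be the $\Q$-factoriality defect, that is, the rank of the group of Weil divisors modulo Cartier divisors. For a threefold with rational singularities, $\tau(X)+\sigma(X)$ is the sum of the ranks of the local analytic class groups. This is \cite[Theorem E]{PP25b}, which extends a formula of Namikawa and Steenbrink \cite{NS95}. In higher dimension, a quadratic form takes the place of this count.

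Let $X$ be projective with rational singularities, and let $\Sigma$ be the closed set where $X$ is not a rational homology manifold; then $\dim\Sigma\le n-3$. On a suitable dense open subset $\Sigma^\circ$ of the union of its $(n-3)$-dimensional components, the local analytic class groups of $X$, tensored with $\Q$, form a local system $\V$. We put
$$\Lambda(X):=H^0(\Sigma^\circ,\V^\vee).$$

\begin{intro-theorem}\label{thm:D}
Let $X$ be a projective variety of dimension $n\ge 4$ with rational singularities, and let $\eta$ be an ample class. There is a natural symmetric bilinear form $Q$ on $\Lambda(X)$, depending only on $\eta|_\Sigma$ and on an analytic neighborhood of $\Sigma$, whose nullity $n_0$ and negative index $n_-$ satisfy
$$0\le\tau(X)\le n_0\quad\text{and}\quad n_0+n_-\le\tau(X)+\sigma(X).$$
In particular $\sigma(X)\ge n_-$. If $X$ is $\Q$-factorial, then $Q$ is positive semidefinite and $\tau(X)=n_0$.
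\end{intro-theorem}

The threefold formula corresponds to $Q=0$. One new feature is that a neighborhood of a singular curve can prevent every projective fourfold with rational singularities that contains it from being $\Q$-factorial; see Example \ref{ex:nodes}. We also obtain a case in which the conjecture is true.

\begin{intro-corollary}\label{cor:E}
Both parts of the conjecture of Park and Popa hold for $X\dto X^+$ if $X$ is locally analytically $\Q$-factorial outside a closed subset of codimension at least $4$.
\end{intro-corollary}

\smallskip
\noindent
{\bf Methods.}
Our flips and flops are variations of $\C^*$-quotients of hypersurfaces, a method developed for threefolds by Reid and Brown \cite{Brown99}. We pass to minimal models by the standard device of cyclic covers, used recently for fourfolds in \cite{FS26}. Here the covers have a second role: they produce jumps that are linearly independent of the original one. The formula for $\sigma$ in \cite{PP25b} shows that they remain $\Q$-factorial. As in \cite{KS13}, products reduce the classification to finitely many examples. Theorem \ref{thm:D} rests on the Hodge-Riemann relations, in the spirit of the intersection forms of de Cataldo and Migliorini \cite{dCM05}.

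\section{Flips and flops arising from hypersurfaces}

\subsection{Background}\label{scn:background}
Cohomology has rational coefficients unless stated otherwise. Let $X$ be a projective variety of dimension $n$ with rational singularities. By \cite[Theorem A]{PP25a},
\begin{equation}\label{eqn:boundary}
\h^{0,q}(X)=\h^{q,0}(X)=\h^{n,n-q}(X)=\h^{n-q,n}(X)=h^q(X,\O_X).
\end{equation}
By \cite[Theorem A and \S4]{PP25b}, we have $h^1(X)=h^{2n-1}(X)$, the map $H^2(X)\to\IH^2(X)$ is injective, and
\begin{equation}\label{eqn:sigma}
\sigma(X)=h^{2n-2}(X)-h^2(X)=\dim\IH^2(X)/H^2(X)=\h^{n-1,n-1}(X)-\h^{1,1}(X).
\end{equation}

We write $\I_X:=\IC_X[-n]$ for the shifted intersection complex, which is pure of weight $0$ in the sense of \cite{Saito90}. For a closed subset $T\subsetneq X$, the group $H^k(T,\I_X)$ has weights $\le k$. The support condition for $\IC_X$ gives
\begin{equation}\label{eqn:support}
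H^k(T,\I_X)=0\quad\text{for}\quad k\ge n+\dim T.
\end{equation}

\begin{lem}\label{lem:outer}
Let $X$ and $X'$ be $\Q$-factorial projective varieties of dimension $n\ge 3$ with rational singularities. If they are isomorphic in codimension one, then $\h(X')-\h(X)\in M_n$.
\end{lem}

\begin{proof}
The numbers in \eqref{eqn:boundary} are birational invariants. Let $U$ be a common open subset whose complements have dimension $\le n-2$. The cohomology of these complements has $\gr_F^{n-1}=0$, so $\gr_F^{n-1}H^k(X,\C)=\gr_F^{n-1}H^k_c(U,\C)$, and likewise for $X'$. This settles $p=n-1$. The case $(p,q)=(1,1)$ then follows from \eqref{eqn:sigma}.
\end{proof}

If $X\to Z\leftarrow X^+$ is a flip or a flop, then $Z$ has rational singularities by Kawamata-Viehweg vanishing, and $\sigma(Z)=1$. We will often use the following converse. Suppose that $\sigma(Z)\le 1$, and that $g\colon X\to Z$ is a small birational morphism of normal projective varieties which is not an isomorphism. Then $\sigma(Z)=1$, the variety $X$ is $\Q$-factorial, and $\rho(X/Z)=1$. Indeed, the image of a $g$-ample divisor is not $\Q$-Cartier, so every Weil divisor on $X$ is a rational combination of this divisor and the pullback of a Cartier divisor.

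\subsection{Products and cyclic covers}
We use two operations on flips and flops.

\begin{lem}\label{lem:product}
Let $X\to Z\leftarrow X^+$ be a flip (resp. flop) with jump $\delta$, and let $V$ be a smooth projective variety. Then $X\times V\dto X^+\times V$ is a flip (resp. flop) with jump $\delta\cdot\h(V)$.
\end{lem}

\begin{proof}
The K\"unneth formula gives the jump. Together with \eqref{eqn:sigma} and $h^1(Z)=h^{2n-1}(Z)$, it also gives $\sigma(Z\times V)=\sigma(Z)=1$. The other conditions are clear.
\end{proof}

For the second operation, consider a diagram $X\to Z\leftarrow Y$ of dimension $n\ge 3$ which is a flop, or a flip in either direction. Assume that both maps are isomorphisms away from one point $o\in Z$. Assume also that the fiber of $X$ over $o$ is $\P^1$, and that the fiber $E$ of $Y$ has $H^1(E)=0$ and $H^2(E)$ of type $(1,1)$. Fibers are taken with their reduced structure.

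Let $A$ be an ample and globally generated line bundle on $Z$. For $r\ge 1$, let $\pi\colon Z_r\to Z$ be the cyclic cover of degree $r$ branched along a general $B\in|rA|$. Define $X_r$, $Y_r$ and $E_r$ by base change, so that $E_r$ consists of $r$ copies of $E$. We set
$$\delta_r:=\h(Y_r)-\h(X_r).$$
Let $I_r^k$ and $C_r^k$ be the image and the cokernel of $H^k(Y_r)\to H^k(E_r)$. This map is the direct sum of its $\mu_r$-invariant part $H^k(Y)\to H^k(E)$ and of the complementary part
$$\rho^k\colon H^k(Y_r)^-\longrightarrow H^k(E_r)^-\simeq H^k(E)^{\oplus(r-1)}.$$
For a mixed Hodge structure $H$, we write $[H]_k:=\sum_p\dim\gr_F^pH_\C\cdot u^pv^{k-p}$.

\begin{prop}\label{prop:cover}
In this setting:

\noindent
(i) $X_r\to Z_r\leftarrow Y_r$ is again a flop, resp. a flip in the same direction. In the case of a flop, if $r\ge 2$ and $A$ is sufficiently ample, then $X_r$ and $Y_r$ are minimal models of general type.

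\noindent
(ii) We have
$$\delta_r=-r\big(h^2(E)-1\big)uv^2+\sum_{k\ge 3}\big([I_r^k]_k-[C_r^k]_{k+1}\big).$$

\noindent
(iii) The map $\rho^k$ is bijective for $k>n$, and surjective for $k=n$. If $Y$ is a rational homology manifold and $k<n$, then $\rho^k$ has rank $(r-1)h^{2n-k}(E)$.
\end{prop}

\begin{proof}
Write $\pi_*\Q=\Q\oplus j_!\mathbb L$, where $\mathbb L$ is a local system on $Z\sm B$ and $j$ is the inclusion. The divisor $B$ is transverse to a Whitney stratification of $Z$, and the monodromy of $\mathbb L$ around it has no eigenvalue $1$. Hence $j_!\mathbb L=Rj_*\mathbb L$. As $Z\sm B$ is affine, Artin vanishing gives
\begin{equation}\label{eqn:Artin}
H^k(Z_r)^-=H^k(Z\sm B,\mathbb L)=0\quad\text{for}\quad k>n.
\end{equation}

(i) Since $B$ is general, the base change of a log resolution of $X$ is a resolution of $X_r$ with the same discrepancies. So $X_r$ is terminal, and so is $Y_r$. Their canonical divisors are the pullbacks of $K_X+(r-1)A$ and $K_Y+(r-1)A$. This gives the assertions on canonical divisors, and shows that $Z_r$ has rational singularities. By \eqref{eqn:Artin} we have $h^{2n-2}(Z_r)=h^{2n-2}(Z)$, while $h^2(Z_r)\ge h^2(Z)$. Thus $\sigma(Z_r)\le 1$ by \eqref{eqn:sigma}, and we conclude by the last paragraph of \S\ref{scn:background}.

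(ii) The space $Z_r$ is obtained from $Y_r$ by collapsing each copy of $E$ to a point. For $k\ge 1$ this gives exact sequences of mixed Hodge structures
\begin{equation}\label{eqn:collapse}
0\to C_r^{k-1}\to H^k(Z_r)\to H^k(Y_r)\to I_r^k\to 0,
\end{equation}
where the first term is to be read as $0$ when $k=1$. Since $h^{2n-2}(Y_r)=h^{2n-2}(Z_r)$, formula \eqref{eqn:sigma} gives $\dim I_r^2=h^2(Y_r)-h^2(Z_r)=1$. Hence $I_r^2$ and $C_r^2$ contribute $uv-(rh^2(E)-1)uv^2$ to $\h(Y_r)-\h(Z_r)$. The same argument gives $\h(X_r)-\h(Z_r)=uv-(r-1)uv^2$, and we subtract.

(iii) The first assertion follows from \eqref{eqn:Artin} and \eqref{eqn:collapse}. If $Y$ is a rational homology manifold, then so is $Y_r$, by transversality. Let $\eta$ be an invariant ample class and let $k<n$. By Hard Lefschetz, the composition
$$H^k(Y_r)^-\xrightarrow{\eta^{n-k}}H^{2n-k}(Y_r)^-\xrightarrow{\rho^{2n-k}}H^{2n-k}(E_r)^-$$
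is an isomorphism. It factors through $\rho^k$, so $\rho^k$ is injective and has the stated rank.
\end{proof}

\subsection{Quotients of hypersurfaces}\label{scn:quotients}
Let $n\ge 3$, and let $a,b$ be coprime positive integers. Let $\C^*$ act on $\A^{n+2}$ with weights
$$\mathrm{wt}(x_0,x_1,y_1,\dots,y_{n-1},y_n)=(-1,-a,1,\dots,1,b).$$
Let $W=\{F=0\}$ be a normal hypersurface, where $F$ has weight $d>0$ and $F(0,y)\neq 0$. We define
$$X^\circ:=(W\sm\{x=0\})/\C^*,\qquad Z^\circ:=\mathrm{Spec}\,\O(W)^{\C^*},\qquad Y^\circ:=(W\sm\{y=0\})/\C^*.$$
Where $x\neq 0$ and $y\neq 0$, the action is free and its orbits are closed. Thus $X^\circ\to Z^\circ\leftarrow Y^\circ$ are small projective morphisms, and are isomorphisms away from the image $o$ of the origin. Their fibers over $o$ are
$$\Gamma=\P(1,a)\simeq\P^1\quad\text{and}\quad E=\{F(0,y)=0\}\subset\P(1,\dots,1,b).$$
The sheaf $\O(1)$ of functions of weight one is relatively ample on $Y^\circ$, and relatively anti-ample on $X^\circ$. The residue form generating $\omega_W$ has weight
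$$\kappa:=(n-1+b)-(1+a)-d,$$
so the canonical sheaf of the quotients is $\O(-\kappa)$.

Suppose that $\Cl(Z^\circ)$ is generated by $\O(1)$, as is the case when $\O(W)$ is factorial. Let $Z$ be a projective compactification of $Z^\circ$ such that $Z\sm\{o\}$ is factorial and terminal. Then $\sigma(Z)=1$. Extend $\O(1)$ to a Weil divisor $D$ on $Z$, and put
$$X:=\mathrm{Proj}_Z\bigoplus_{j\ge 0}\O_Z(-jD),\qquad Y:=\mathrm{Proj}_Z\bigoplus_{j\ge 0}\O_Z(jD).$$
These are $\Q$-factorial projective compactifications of $X^\circ$ and $Y^\circ$. \emph{Provided that they are terminal, $X\dto Y$ is a flip if $\kappa<0$, a flop if $\kappa=0$, and the inverse of a flip if $\kappa>0$.} By \cite[Lemma 3.38]{KM98}, it is enough to check that $X$ is terminal if $\kappa\le 0$, or that $Y$ is terminal if $\kappa\ge 0$.

The variety $X^\circ$ is covered by the hypersurface $W\cap\{x_0=1\}$ and by $U/\mu_a$, where $U:=W\cap\{x_1=1\}$. The group $\mu_a$ acts freely on $U$ away from the origin. For a divisorial valuation $\nu$ over $U$, let $\ell(\nu)$ be its log discrepancy, and let $e(\nu)\mid a$ be its ramification index over $U/\mu_a$. The induced divisor over $U/\mu_a$ has log discrepancy $\ell(\nu)/e(\nu)$; see the proof of \cite[Proposition 5.20]{KM98}. Hence $X^\circ$ is terminal if both hypersurfaces are terminal away from the origin of $U$, and
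\begin{equation}\label{eqn:ramification}
\ell(\nu)>e(\nu)\quad\text{for every $\nu$ centered at the origin of $U$.}
\end{equation}

To verify this we use inversion of adjunction \cite{Kawakita07}, in the following form. If $S$ is a normal divisor in a smooth variety $M$, and $\Delta\ge 0$ does not contain $S$, then $(M,S+\Delta)$ is log canonical near $S$ if and only if $(S,\Delta|_S)$ is log canonical. The next lemma is well known.

\begin{lem}\label{lem:cA}
Let $U$ be a normal hypersurface in a smooth variety $M$. Suppose that at each singular point the quadratic part of its equation has rank at least $2$. If the center of $\nu$ has codimension $c$ in $U$, then $\ell(\nu)\ge c-1$. In particular, $U$ is terminal if it is smooth in codimension $2$.
\end{lem}

\begin{proof}
We may assume that the center lies in the singular locus. At a general point of the center, its tangent space lies in the kernel of the quadratic part. So we may cut by general hyperplanes, and assume that the center is a point $x$ and that $\dim U=c$.

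Let $H_1,\dots,H_{c-1}$ be general hyperplanes through $x$. The surface $U\cap H_1\cap\dots\cap H_{c-2}$ has an isolated singularity whose quadratic part has rank $\ge 2$. It is therefore Du Val of type $A$, hence klt. By repeated inversion of adjunction, the pair
$$(M,\ U+H_1+\dots+H_{c-2}+\epsilon H_{c-1})$$
is log canonical near $x$ for small $\epsilon>0$. Restricting to $U$ gives $\ell(\nu)>c-2$. Finally, $\ell(\nu)$ is an integer since $U$ is Gorenstein.
\end{proof}

\section{The jumps of the Hodge-Du Bois diamond}

\subsection{Two rationally equivalent planes}
In this section we prove Theorem \ref{thm:A}. In the construction of \S\ref{scn:quotients}, take $n=4$, $b=1$, $a\in\{1,2\}$ and
$$F=y_1y_2+x_0(y_1^3+y_2^3)+x_1(y_3^{a+2}+y_4^{a+2}).$$
Then $d=2$ and $\kappa=1-a$. The surface $E\subset\P^3$ is the union of the planes $P_i=\{y_i=0\}$, for $i=1,2$.

The choice of compactification matters here. Let $\P=\P(\O\oplus\O(1)\oplus\O(a))$ be the bundle of rank one quotients over $\P^3$, with fiber coordinates $(w:x_0:x_1)$. Let $\xi$ be its tautological class, and $H$ the pullback of the hyperplane class. Define
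$$Y:=\{w\,y_1y_2+x_0(y_1^3+y_2^3)+x_1(y_3^{a+2}+y_4^{a+2})=0\}\in|\xi+2H|.$$
Its open subset $\{w\neq 0\}$ is $Y^\circ$. The system $|\xi|$ is base point free. It contracts the section $\{x_0=x_1=0\}$ to a point, and is an embedding elsewhere. Let $Z$ be the normalization of the image of $Y$; it is a compactification of $Z^\circ$.

\begin{prop}\label{prop:planes}
The resulting map $X\dto Y$ is a flop between varieties with hypersurface singularities if $a=1$, and a flip if $a=2$. In both cases, for every $r\ge 1$,
$$\delta_r=(2r-1)u^2v^2-u^2v^3,\qquad H^5(X_r)\simeq\Q(-2),\qquad H^5(Y_r)=0.$$
\end{prop}

\begin{proof}
\emph{Step 1: the variety $Y$.} The equation is linear in $(w,x_0,x_1)$. Its three coefficients vanish simultaneously only on the set $S\subset\P^3$ of the $a+2$ points
$$y_1=y_2=y_3^{a+2}+y_4^{a+2}=0.$$
So $f\colon Y\to\P^3$ is the projectivization of a rank two bundle over $\P^3\sm S$, and its fibers over $S$ are planes. Near a point of $S$, set $y_4=1$ and use the local coordinates $y_1,y_2$ and $t=y_3^{a+2}+1$. The equation becomes
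$$x_1t+w\,y_1y_2+x_0(y_1^3+y_2^3)=0.$$
Thus $Y$ is singular exactly along the line $\{x_1=0\}$ in each of these planes, and there the quadratic part has rank $\ge 2$. By Lemma \ref{lem:cA}, $Y$ is terminal.

Since $f^{-1}(S)$ has codimension $2$, the group $\Cl(Y)$ is generated by $H$ and $\xi$. Hence $Y$ is factorial, and $\Cl(Z^\circ)=\Cl(Y^\circ)$ is generated by $H=\O(1)$. The construction of \S\ref{scn:quotients} therefore applies to $Z$.

The nonzero sheaves $R^if_*\Q$ are constant for $i=0,2$, and supported on $S$ for $i=4$. By the Leray spectral sequence, $Y$ has no cohomology in odd degrees.

\smallskip
\emph{Step 2: the variety $X$.} Its singular locus is one-dimensional, as $X\sm\Gamma=Y\sm E$. In both charts $x_0=1$ and $x_1=1$, the quadratic part of $F$ at any point with $y=0$ is $y_1y_2$. By Lemma \ref{lem:cA}, both hypersurfaces are terminal, and $\ell(\nu)\ge 3>a$ for every $\nu$ centered at a point. Thus \eqref{eqn:ramification} holds and $X$ is terminal. Since $\kappa=1-a$, this proves the first assertion.

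\smallskip
\emph{Step 3: the two planes.} Consider the divisor $\Delta=\{x_1=0\}\subset Y$. It is the integral hypersurface
$$w\,y_1y_2+x_0(y_1^3+y_2^3)=0$$
in a $\P^1$-bundle over $\P^3$. Let $N\subset\Delta$ be the surface $\{y_1=y_2=0\}$. Setting $y_1=0$ in the equation leaves $x_0y_2^3=0$, so $y_1$ cuts out the cycle $P_1+3N$ on $\Delta$. In the same way, $y_2$ cuts out $P_2+3N$. Therefore
$$\mathrm{div}_\Delta(y_1/y_2)=P_1-P_2.$$
The classes of $P_1$ and $P_2$ in $H_4(Y)$ are thus equal, and they are nonzero since $Y$ is projective. It follows that $H^4(Y)\to H^4(E)=\Q(-2)^{\oplus 2}$ has rank one.

\smallskip
\emph{Step 4: cohomology.} We have $h^2(E)=1$, and $E$ has no odd cohomology. By Step 3 and Proposition \ref{prop:cover}(iii),
$$C_r^4\simeq\Q(-2),\qquad\dim I_r^4=2r-1,\qquad H^5(Y_r)=H^5(Y)=0.$$
Proposition \ref{prop:cover}(ii) gives $\delta_r$. The sequence \eqref{eqn:collapse}, and its analogue for $X_r$, give $H^5(X_r)=H^5(Z_r)=C_r^4$.
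\end{proof}

\begin{ex}
For $a=1$, adjunction gives $K_Y=-2\xi$. Take $A=2\xi$ and $r=2$. Then $X_2$ and $Y_2$ have trivial canonical bundle, and $H^i(Y_2,\O)=H^i(Y,\O_Y)\oplus H^i(Y,\omega_Y)=0$ for $0<i<4$. These are Calabi-Yau fourfolds with $\Q$-factorial terminal hypersurface singularities. They differ by one flop, and $h^5(X_2)=1$ while $h^5(Y_2)=0$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (i), take $a=1$, $r=2$ and $A$ sufficiently ample in Proposition \ref{prop:planes}. For (ii), take $a=2$ and $r=1$. In both cases, multiply by a smooth projective variety $V$ of dimension $n-4$ with ample canonical bundle, and apply Lemma \ref{lem:product}. The coefficient of $u^{n-2}v^{n-1}$ in $\delta_r\cdot\h(V)$ is $-1$.

For (iii), note that a terminal projective variety $V$ of dimension $m$ is smooth in codimension $2$. By Poincar\'e duality on its smooth locus, $h^{2m-i}(V)=h^i(V_\reg)$ for $i\le 3$. Moreover $\IH^2(V)=H^2(V_\reg)$, by the dual of \eqref{eqn:support}. By \eqref{eqn:sigma}, $V$ is therefore $\Q$-factorial if and only if $H^2(V)\to H^2(V_\reg)$ is surjective.

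Let $X\to Z\leftarrow Y$ be the flop with $a=1$. The smooth loci of $X$ and $Y$ have $h^1=0$, while $h^3(X_\reg)=1$ and $h^3(Y_\reg)=0$. Cut $Z^k\times\P^n$ by $4k$ general hypersurfaces of large degree, and denote by
$$X'\subset X^k\times\P^n\quad\text{and}\quad Y'\subset Y^k\times\P^n$$
the preimages of the intersection. These are terminal $n$-folds with nef canonical divisor, and they are isomorphic in codimension one.

The maps from $X_\reg^k\times\P^n$ and $Y_\reg^k\times\P^n$ to $Z^k\times\P^n$ are semismall, meaning that the locus over which the fibers have dimension $j$ has codimension $\ge 2j$. This remains true after each cut. For a semismall map from a smooth quasi-projective variety of dimension $m$ to a projective variety, restriction to the preimage of a general hyperplane section is an isomorphism on $H^i$ for $i\le m-2$; see \cite[Part II, \S1.1]{GM88}. Since $n\ge 4$, cutting does not change $H^i$ of the smooth loci for $i\le 3$.

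The case $i=2$ shows that $X'$ and $Y'$ are $\Q$-factorial. The case $i=3$ and the K\"unneth formula give $h^{2n-3}(X')=k$ and $h^{2n-3}(Y')=0$. By Lemma \ref{lem:outer}, the difference lies entirely in $\h^{n-2,n-1}$.
\end{proof}

\subsection{Five further models}
To reach the other directions in $M_n$, we apply \S\ref{scn:quotients} to the polynomials below. The last three columns list the pairs $(a,b)$ that we use, sorted by the sign of $\kappa$. In model IV, $f_2$ and $f_3$ are general forms of degrees $2$ and $3$ in $y_1,\dots,y_4$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c|c|c}
 & n & F & \kappa<0 & \kappa=0 & \kappa>0\\ \hline
\mathrm{I} & 4 & y_1+x_0y_4^2 & (3,1) & (2,1) & (1,1)\\
\mathrm{II} & 4 & y_1^3+y_2^3+y_3^3+x_0y_4^{4/b} & (3,2) & (1,2) & (1,4)\\
\mathrm{III} & 5 & y_1^2+y_2^2+y_3^2+y_4^2+x_0y_5^3 & (3,1) & (2,1) & (1,1)\\
\mathrm{IV} & 4 & f_2+x_0f_3 & (2,1) & (1,1) & \\
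\mathrm{V} & 3 & y_1y_2+x_0y_3+x_1(y_1^3+y_2^3) & & & (1,3)
\end{array}
$$
Model I is toric, and includes Matsuki's flop and the standard fourfold flip. Model V is a threefold flip of a known type; cf. \cite{KM92,Brown99}.

In each case the Jacobian criterion shows that $W$ is smooth away from $\{y=0\}$. Hence $Y^\circ$ has quotient singularities and $Z^\circ\sm\{o\}$ is smooth. We choose any projective compactification $Z$ which is smooth away from $o$.

The ring $\O(W)$ is factorial by Nagata's criterion. Indeed, take the element $y_n$ in models I--III, the element $f_3$ in model IV, and the element $x_0$ in model V. It is prime in $\O(W)$, and inverting it allows us to eliminate one variable.

\begin{prop}\label{prop:models}
For every entry of the table, $X$ and $Y$ are terminal. The polynomial $\delta_r$ depends only on the row, and is given by
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
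\mathrm{I} & r\,u^2v^2\\
\mathrm{II} & u^2v^2+u^2v+uv^2-(r-1)uv^3\\
\mathrm{III} & (r+1)u^2v^2+r\,u^3v^3-(r-1)u^2v^3\\
\mathrm{IV} & r(u^2v^2-uv^2)\\
\mathrm{V} & -r\,uv^2.
\end{array}
$$
\end{prop}

\begin{proof}
\emph{Step 1: singularities.} If $b=1$, then $Y$ is smooth. If $b>1$, we eliminate $x_0$ in the chart $y_n=1$ near the fixed point of $\mu_b$. We find that $Y$ has a single singular point. It has type $\frac12(1,1,1,1)$ or $\frac14(1,1,1,3)$ in model II, and type $\frac13(1,1,2)$ in model V. All three are terminal by the Reid-Tai criterion. This settles the cases with $\kappa\ge 0$.

Now let $\kappa<0$. In model I both hypersurface charts are smooth, so $\ell(\nu)\ge 4>a$ at the origin of $U$. In models III and IV, Lemma \ref{lem:cA} shows that both are terminal, and that $\ell(\nu)\ge n-1>a$ at the origin. So \eqref{eqn:ramification} holds in these cases.

There remains model II with $(a,b)=(3,2)$, where
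$$U=\{y_1^3+y_2^3+y_3^3+x_0y_4^2=0\}\subset\A^5.$$
Where $x_0\neq 0$, both charts are \'etale locally products of a line and the threefold $y_1^3+y_2^3+y_3^3+y_4^2=0$. This threefold has an isolated compound Du Val point, so it is terminal. Let $\nu$ be centered at the origin of $U$. The cone over a smooth plane cubic forms a log canonical pair with $\A^3$. By inversion of adjunction, $(\A^5,U+\{x_0y_4=0\})$ is log canonical near the origin. Restricting to $U$, we get
$$\ell(\nu)\ge\nu(x_0)+\nu(y_4)\ge 2.$$
This suffices if $e(\nu)=1$.

If $e(\nu)=3$, then $\mu_3$ is the inertia group of $\nu$. The value of $\nu$ on an eigenfunction is then, modulo $3$, a fixed nonzero multiple of its weight. Hence $\nu(x_0)\equiv\nu(y_4)\equiv-\nu(y_i)\pmod 3$ for $i\le 3$. If $\ell(\nu)\le 3$, this forces $\nu(x_0)=\nu(y_4)=1$, and $\nu(y_i)\ge 2$ for $i\le 3$. The equation of $U$ then gives $3=\nu(y_1^3+y_2^3+y_3^3)\ge 6$, which is absurd. So \eqref{eqn:ramification} holds.

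\smallskip
\emph{Step 2: in models I--III, the map $H^k(Y)\to H^k(E)$ is surjective for all $k$.} Here $F=f(y_1,\dots,y_{n-1})+x_0y_n^m$, with $bm=d+1>1$. Let a second copy of $\C^*$ act on $W$, with weights $m$, $a+1$ and $-1$ on $x_0$, $x_1$ and $y_n$, and weight $0$ on the other variables.

Consider a nonconstant monomial which is invariant under the first action, and has exponents $i,j,l$ in $x_0,x_1,y_n$. Then $bl\le i+aj$ and $(i,j)\neq(0,0)$. Its second weight $mi+(a+1)j-l$ is therefore positive. So the second action contracts $Z^\circ$ to $o$. Since $Y^\circ\to Z^\circ$ is proper and equivariant, we obtain $H^k(Y^\circ)\simeq H^k(E)$. In particular, this group has weights $\le k$.

On the other hand, $Y$ is a projective rational homology manifold. The cokernel of $H^k(Y)\to H^k(Y^\circ)$ thus embeds in $H_{2n-k-1}(Y\sm Y^\circ)(-n)$, which has weights $\ge k+1$. Hence the cokernel is zero.

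\smallskip
\emph{Step 3: the jumps.} We apply Proposition \ref{prop:cover}(ii) and (iii). In models I--III, $E$ is a projective cone over $V=\{f=0\}\subset\P^{n-2}$, so $H^k(E)=H^{k-2}(V)(-1)$ for $k>0$.

In model I we have $E=\P^2$, so that $\dim I_r^4=r$ and $C_r^4=0$.

In model II, $V$ is an elliptic curve, and again $\dim I_r^4=r$ and $C_r^4=0$. Since $h^5(E)=0$, we have $\rho^3=0$. By Step 2, $I_r^3\simeq H^3(E)$ and $C_r^3\simeq H^3(E)^{\oplus(r-1)}$. The formula follows from
$$[H^3(E)]_3=u^2v+uv^2\quad\text{and}\quad[H^3(E)]_4=u^2v^2+uv^3.$$

In model III, $V$ is a quadric surface, so $H^4(E)=\Q(-2)^{\oplus 2}$ and $H^6(E)=\Q(-3)$. The map $\rho^4$ has rank $r-1$. By Step 2, $\dim I_r^4=r+1$ and $\dim C_r^4=r-1$, while $\dim I_r^6=r$ and $C_r^6=0$.

In model IV, $E$ is a smooth quadric surface, so $h^2(E)=2$. The map $H^4(Y)\to H^4(E)$ is surjective because $Y$ is projective. Thus $\dim I_r^4=r$ and $C_r^4=0$.

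In model V, $E$ consists of two copies of $\P^1$ meeting at a point, so $h^2(E)=2$.
\end{proof}

\subsection{Generation of the lattice}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G_n\subset M_n$ be the semigroup generated by the jumps of one of the two kinds of maps in the statement. We treat both kinds together, and show by induction that $G_n=M_n$. By Proposition \ref{prop:cover}(i), all $r\ge 2$ are allowed in both cases. The inverse of a flop is a flop, and models I--III provide flips in both directions. So for these three models, $G_n$ contains both $\delta_r$ and $-\delta_r$.

\smallskip
\noindent
\emph{The case $n=4$.} The group $M_4$ has basis $uv^2$, $u^2v$, $uv^3$, $u^2v^2$, $u^2v^3$. Models I and II, with $r=2,3$, show that $G_4$ contains
$$\pm u^2v^2,\qquad\pm uv^3,\qquad\pm(u^2v+uv^2).$$
For flops, $G_4$ is a group. It contains $uv^2$ by model IV with $r=2,3$, and it contains $u^2v^3$ by Proposition \ref{prop:planes}.

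For flips, model IV and Proposition \ref{prop:planes}, with $r=1$, show that $G_4$ contains $-uv^2$ and $-u^2v^3$. The product of the flip $Y\dto X$ in model V with $\P^1$ has jump $uv^2+u^2v^3$. So $G_4$ also contains $uv^2$ and $u^2v^3$. In both cases $G_4=M_4$.

\smallskip
\noindent
\emph{The case $n\ge 5$.} Taking the product with a smooth variety with ample canonical bundle preserves minimal models of general type. A curve of genus $g$ has $\h=1+uv+g(u+v)$. Using $g=2,3$, Lemma \ref{lem:product} and induction show that $G_n$ contains the subgroup
$$M_n':=(1+uv)M_{n-1}+(u+v)M_{n-1}.$$
View monomials as lattice points of the rectangle $[1,n-2]\times[1,n-1]$. Modulo $M_n'$, the two ends of a diagonal of a unit square are negatives of each other, except possibly for the square with corner $(1,1)$. If all squares were allowed, these diagonals would connect any two points at which $p+q$ has the same parity. This remains true for the points of $R_n$ without the corner square. Indeed, $(1,1)$ lies on only one diagonal, and the diagonal from $(2,1)$ to $(1,2)$ can be replaced by the path through $(3,2)$ and $(2,3)$. Hence $M_n/M_n'$ is generated by
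$$u^2v^2\equiv-u^3v^3\quad\text{and}\quad u^2v^3.$$

If $n=5$, model III gives $\delta_r\equiv u^2v^2-(r-1)u^2v^3$ modulo $M_5'$. For $r=2,3$ these classes generate the quotient, so $G_5=M_5$.

If $n\ge 6$, we multiply by a smooth quintic or sextic surface in $\P^3$. Their Hodge polynomials are
$$(1+uv)^2+4(u+v)^2+35uv\quad\text{and}\quad(1+uv)^2+10(u+v)^2+64uv.$$
Since $35$ and $64$ are coprime, the image of $G_n$ in $M_n/M_n'$ contains the image of $uv\cdot M_{n-2}$. The latter group contains $u^3v^3$ and $u^2v^3$. Therefore $G_n=M_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Birational minimal models are isomorphic in codimension one \cite[Theorem 3.52]{KM98}. So (iii) implies (i) and (ii), by Lemma \ref{lem:outer}. By Theorem \ref{thm:B}, condition (i) forces $\lambda$ to vanish on $M_n$. Condition (ii) forces $\lambda$ to be nonnegative on the group $M_n$, hence again zero. For the last assertion, note that $p+q$ takes on $R_n$ exactly the values $3,\dots,2n-3$.
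\end{proof}

\section{A Hodge index theorem for the singular locus}

\subsection{The intersection form}
Let $X$ be a projective variety of dimension $n\ge 4$ with rational singularities. Write $\I=\I_X$, and let $\mu\colon\widetilde X\to X$ be a resolution. The set $\Sigma$ is the support of the cone of $\Q_X\to\I$, and $\dim\Sigma\le n-3$ by \cite[Corollary 7.5]{PP25a}.

By the local Lefschetz $(1,1)$-theorem \cite[Theorem 5.3]{PP25b}, the stalk $\H^2(\I)_x$ is the local analytic class group at $x$, tensored with $\Q$. By the Decomposition Theorem, $\H^j(\I)_x$ is a direct summand of $H^j(\mu^{-1}(x))$. Since $R^j\mu_*\O_{\widetilde X}=0$ for $j>0$, the exponential sequence shows that the latter group vanishes for $j=1$, and is spanned by Chern classes for $j=2$. Thus $\H^1(\I)=0$, and $\H^2(\I)_x$ is of type $(1,1)$.

Choose an open subset $\Sigma^\circ\subset\Sigma$, smooth of pure dimension $n-3$ or empty, on which all $\H^j(\I)$ are local systems, and such that $T:=\Sigma\sm\Sigma^\circ$ has dimension $\le n-4$. Put $\V=\H^2(\I)|_{\Sigma^\circ}$.

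\begin{lem}\label{lem:Lambda}
The local cohomology group $H^4_\Sigma(X,\I)$ is pure of type $(2,2)$, and is naturally isomorphic to $\Lambda(X)=H^0(\Sigma^\circ,\V^\vee)$. If $c\colon\Lambda(X)\to\IH^4(X)$ is the map that forgets supports, then
$$\tau(X)=\dim\ker c.$$
\end{lem}

\begin{proof}
On $\Sigma^\circ$ we have $\H^j(\I)=0$ for $j\ge 3$, by the support condition. Hence $H_c^{2n-4}(\Sigma^\circ,\I)=H_c^{2n-6}(\Sigma^\circ,\V)$. This space is dual to $\Lambda(X)$, and is pure of type $(n-2,n-2)$. Consider the exact sequence
$$H^{2n-5}(T,\I)\to H_c^{2n-4}(\Sigma^\circ,\I)\to H^{2n-4}(\Sigma,\I)\to H^{2n-4}(T,\I).$$
The first group has weights $\le 2n-5$, and the last vanishes by \eqref{eqn:support}. So the middle map is an isomorphism. The first assertion follows by Verdier duality.

We have $H^k(\Sigma,\Q)=0$ for $k>2n-6$. In these degrees the cone of $\Q_X\to\I$ therefore has hypercohomology $H^k(\Sigma,\I)$, which vanishes for $k=2n-3$ by \eqref{eqn:support}. We obtain an exact sequence of mixed Hodge structures
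$$\IH^{2n-4}(X)\to H^{2n-4}(\Sigma,\I)\to H^{2n-3}(X)\to\IH^{2n-3}(X)\to 0,$$
whose first map is dual to $c$. Thus $H^{2n-3}(X)$ is an extension of a pure Hodge structure of weight $2n-3$ by a Hodge structure of type $(n-2,n-2)$ and dimension $\dim\ker c$. The former contributes equally to $\h^{n-2,n-1}$ and $\h^{n-1,n-2}$, and the latter contributes only to $\h^{n-2,n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $\alpha,\beta\in\Lambda(X)$, define
$$Q(\alpha,\beta):=\langle c(\alpha),\eta^{n-4}c(\beta)\rangle=\langle\alpha,(\eta^{n-4}c(\beta))|_\Sigma\rangle.$$
The first bracket is the Poincar\'e pairing on intersection cohomology, and the second is the pairing between $H^4_\Sigma(X,\I)$ and $H^{2n-4}(\Sigma,\I)$. The first expression shows that $Q$ is symmetric. If $i\colon\Sigma\hookrightarrow X$ is the inclusion, then $\beta\mapsto c(\beta)|_\Sigma$ is induced by $i^!\I\to i^*\I$. So the second expression shows that $Q$ depends only on $\eta|_\Sigma$ and on a neighborhood of $\Sigma$. Since $\ker c$ lies in the radical of $Q$, Lemma \ref{lem:Lambda} gives $0\le\tau(X)\le n_0$.

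Let $\Lambda_0\subset\Lambda(X)$ consist of those $\alpha$ for which $c(\alpha)$ is primitive, meaning that $\eta^{n-3}c(\alpha)=0$. By Poincar\'e duality, this is the condition
$$\langle\alpha,(\eta^{n-3}\gamma)|_\Sigma\rangle=0\quad\text{for all}\quad\gamma\in\IH^2(X).$$
It holds automatically for $\gamma\in H^2(X)$, because then $(\eta^{n-3}\gamma)|_\Sigma$ comes from $H^{2n-4}(\Sigma,\Q)=0$. By \eqref{eqn:sigma}, the codimension of $\Lambda_0$ is at most $\sigma(X)$.

The image $c(\Lambda_0)$ consists of rational primitive classes of type $(2,2)$. By the Hodge-Riemann relations for intersection cohomology \cite{dCM05}, the form $Q$ is positive definite on $\Lambda_0/\ker c$. Its positive index on $\Lambda(X)$ is therefore at least $\dim\Lambda(X)-\sigma(X)-\tau(X)$. This is the inequality $n_0+n_-\le\tau(X)+\sigma(X)$. The remaining assertions follow by combining it with $\tau(X)\le n_0$.
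\end{proof}

\begin{ex}\label{ex:nodes}
Let $X$ be a projective fourfold with rational singularities. Suppose that along a smooth projective curve $C$ it is locally analytically the product of a threefold node and a disc. Suppose also that monodromy does not exchange the two rulings of the node, as is automatic for $C\simeq\P^1$. Near $C$, the sheaf $\mathcal Ext^1(\Omega_X,\O_X)$ is a line bundle $L$ on $C$, and the normal cone of $C$ is defined by a quadratic form with values in $L$.

A choice of ruling gives a small analytic resolution of a neighborhood of $C$. Its exceptional surface $R$ is the bundle of lines in a rank two bundle $V_1$ on $C$, and its normal bundle is $\O_R(-1)\otimes V_2$ for another such bundle $V_2$. The normal cone of $C$ consists of the tensors of rank $\le 1$ in $V_1\otimes V_2$, so $L=\det V_1\otimes\det V_2$. The small resolution computes $\I$, so $R$ defines a class in $\Lambda(X)$, and
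$$Q(R,R)=c_2\big(\O_R(-1)\otimes V_2\big)=-\deg V_1-\deg V_2=-\deg L.$$
By Theorem \ref{thm:D}, \emph{if $\deg L>0$, then $X$ is not $\Q$-factorial}. If $X$ is $\Q$-factorial, then $C$ contributes $1$ to $\tau(X)$ when $\deg L=0$, and contributes nothing when $\deg L<0$. By contrast, on a $\Q$-factorial threefold every node contributes $1$.
\end{ex}

\subsection{A case in which the conjecture holds}

\begin{proof}[Proof of Corollary \ref{cor:E}]
By Lemma \ref{lem:outer}, it suffices to compare $\tau(X)$ and $\tau(X^+)$. The hypothesis says that $\V=0$, so $\tau(X)=0$. As $\tau(X^+)\ge 0$, this proves the statement for flips.

Let $X\to Z\leftarrow X^+$ be a flop, and denote the second map by $g$. Since $\V=0$ and $\H^1(\I_X)=0$, the variety $X$ is a rational homology manifold outside a closed subset of dimension $\le n-4$. Cut $Z$ by $n-3$ general hyperplanes. The preimages $X_3\subset X$ and $X_3^+\subset X^+$ are terminal threefolds, transverse to Whitney stratifications. In particular, $X_3$ is a rational homology manifold. The two threefolds are isomorphic, or differ by a flop (possibly of higher relative Picard number). By \cite[Theorem 2.4]{Kollar89} they have the same analytic singularities, so $X_3^+$ is a rational homology manifold as well.

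It follows that there is a closed subset $T\subset Z$ of dimension $\le n-4$ such that $U^+:=g^{-1}(Z\sm T)$ is a rational homology manifold. The exceptional locus of $g$ has dimension $\le n-2$. After enlarging $T$, keeping $\dim T\le n-4$, the nontrivial fibers of $g|_{U^+}$ are curves, and they lie over a set of codimension $\ge 3$. Thus $g|_{U^+}$ is small in the sense of Goresky and MacPherson, and $Rg_*\Q_{U^+}=\I_Z|_{Z\sm T}$. By \eqref{eqn:support},
$$H_c^{2n-3}(U^+)=H_c^{2n-3}(Z\sm T,\I_Z)=\IH^{2n-3}(Z),$$
which is pure of weight $2n-3$. This group surjects onto $H^{2n-3}(X^+)$, because $\dim g^{-1}(T)\le n-2$. Hence $H^{2n-3}(X^+)$ is pure of weight $2n-3$, and $\tau(X^+)=0$.
\end{proof}

\end{document}
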